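\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\proof}{\par\medskip\noindent{\sc Proof.\ }}
\newcommand{\proofof}[1]{\par\bigskip\noindent{\sc Proof of #1.\ }}
\newcommand{\qed}{\quad$\Box$\par\medskip}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Cayley-type identities are optimal:\\
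lower bounds for the degree of a\\ Bernstein--Sato polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cayley's identity
$$\det(\partial)\,(\det X)^{s+1}\;=\;(s+1)(s+2)\cdots(s+n)\,(\det X)^s$$
is a Bernstein--Sato equation $Q\,P^{s+1}=b(s)P^s$ in which $b$ has the same
degree as $P$. Caracciolo, Sokal and Sportiello proved many identities of this
type, and conjectured that for homogeneous $P$ the degree of $b$ can never be
smaller. We prove the conjecture in a stronger form that needs no homogeneity.
For any polynomial or holomorphic germ $P$, the degree $B$ of the local
Bernstein--Sato polynomial is at least the multiplicity of $P$, and the
\L ojasiewicz inequality $|\nabla P|\ge C|P|^{1-1/B}$ holds. Both bounds are
sharp. It follows that every Cayley-type identity with $\deg b=\deg P$ gives
the exact Bernstein--Sato polynomial. For polynomials the degree bound has an
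elementary proof by reduction modulo a prime. A second proof, by Hodge modules,
also counts the roots of $b$ and allows $B$ to be replaced by the degree of the
minimal polynomial of the monodromy.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC) codes:}
14F10 (Primary); 05A19, 13A35, 13N10, 15A15, 32S05, 32S40 (Secondary).

\tableofcontents

\section{Introduction}

For an $n\times n$ matrix $X$ of indeterminates, with matrix of partial
derivatives $\partial$, the identity named after Cayley reads
\begin{equation}
 \det(\partial)\,(\det X)^{s+1}\;=\;(s+1)(s+2)\cdots(s+n)\,(\det X)^s\;.
 \label{eq.cayley}
\end{equation}
Caracciolo, Sokal and Sportiello \cite{CSS} gave algebraic proofs of
\eqref{eq.cayley} and of a large family of relatives. These involve symmetric,
antisymmetric and rectangular matrices, arbitrary minors, and matrices whose
diagonal entries or row sums are held fixed. In its basic form, each of these
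identities is an equation
\begin{equation}
 Q(s,x,\partial/\partial x)\,P(x)^{s+1}\;=\;b(s)\,P(x)^s
 \label{eq.BS}
\end{equation}
with $Q$ a differential operator and $b$ a nonzero polynomial.\footnote{We use
the customary normalization. The variable $s$ of \cite{CSS} is our $s+1$; this
has no effect on degrees.}
Every nonzero polynomial $P$ over a field of characteristic 0 satisfies such an
equation \cite{Bernstein}. The possible $b$ are the multiples of one monic
polynomial $b_P$, the {\em Bernstein--Sato polynomial}\/ of $P$.

An explicit identity therefore bounds $b_P$ from above, and one would like to
know whether it can be improved by a cleverer choice of $Q$. In all the
homogeneous examples of \cite{CSS} one has $\deg b=\deg P$. This led those
authors to conjecture \cite[Conjecture~9.1]{CSS} that
\begin{equation}
 \deg b_P\;\ge\;\deg P\qquad\hbox{for every homogeneous }P\neq0\;.
 \label{eq.conj}
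\end{equation}
As far as we know, the conjecture has remained open. It is easy to see that $Q$
must have {\em order}\/ at least $\deg P$. The difficulty is that cancellations
can make $\deg b$ smaller than the order of every admissible $Q$ (see
Section~\ref{sec.equality} for an example).

In this paper we prove \eqref{eq.conj}, as a consequence of a more precise
statement suggested by \eqref{eq.cayley} itself. The leading coefficient in $s$
of Cayley's identity says that $\det(\nabla P)=P^{n-1}$ for $P=\det X$, and so
$|\nabla P|\ge C|P|^{1-1/n}$. We show that this consequence survives all
cancellations: {\em any}\/ equation \eqref{eq.BS} with $\deg b=B$ forces
\begin{equation}
 |\nabla P|\;\ge\;C\,|P|^{1-1/B}
 \label{eq.loj.intro}
\end{equation}
near each zero of $P$. Along a general line through a point of multiplicity
$m$, this inequality gives $B\ge m$.

The idea is to remove the dependence on $Q$ by passing to characteristic $p$.
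There the operator $\partial_i^p$ acts on $P^s$ as multiplication by an explicit
function. Consequently all derivatives of $P^s$, of whatever order, are
controlled by finitely many of them.

Section~\ref{sec.statement} contains the statements and their relation to
earlier work. Section~\ref{sec.modp} gives the elementary proof, which settles
\eqref{eq.conj} and uses no theory of $\cD$-modules. In Section~\ref{sec.hodge}
we use the $V$-filtration to treat holomorphic germs and to obtain the finer
results on roots and monodromy. Section~\ref{sec.minimal} applies the bound to
the identities of \cite{CSS}, and Section~\ref{sec.equality} discusses the case
of equality. Sections~\ref{sec.modp} and \ref{sec.hodge} can be read
independently of each other.

\section{Statement of main results}\label{sec.statement}

{\bf Notation:} We write $\partial_i=\partial/\partial x_i$ and
$P_i=\partial_iP$. We work at a point $a$, in one of two settings. In the
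{\em algebraic}\/ setting, $K$ is a field of characteristic 0,
$P\in K[x_1,\ldots,x_n]$, $a\in K^n$, and $\cO_a$ is the ring of rational
functions regular at $a$. In the {\em analytic}\/ setting, $\cO_a$ is the ring
of holomorphic germs at $a\in\C^n$, and $P\in\cO_a$. We always assume $P\neq0$.

The {\em local Bernstein--Sato polynomial}\/ $b_{P,a}$ is the monic generator of
the ideal of those $b$ that satisfy \eqref{eq.BS} for some $Q$ with coefficients
in $\cO_a[s]$. (For its existence in the analytic setting, see
\cite{Kashiwara76}.) If $P$ is a polynomial, then $b_{P,a}$ divides $b_P$. The
{\em multiplicity}\/ $\mult_aP$ is the lowest degree occurring in the Taylor
expansion of $P$ at $a$.

\subsection{Multiplicity bound and gradient inequality}

Our basic result is the following:

\begin{theorem}[multiplicity bound]\label{thm.mult}
In both settings,
\begin{equation}
 \deg b_{P,a}\;\ge\;\mult_aP\;.
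\end{equation}
In particular, $\deg b_P\ge\deg P$ for every nonzero homogeneous polynomial $P$
over a field of characteristic 0.
\end{theorem}

Equality holds in \eqref{eq.cayley}, so the bound is attained for every value of
the multiplicity. It is a special case of a sharper inequality:

\begin{theorem}[gradient inequality]\label{thm.grad}
Suppose that $P(a)=0$, and let $B=\deg b_{P,a}$.
\begin{itemize}
\item[(a)] In the algebraic setting, every formal arc $\gamma\in K[[\tau]]^n$
with $\gamma(0)=a$ and $P(\gamma)\neq0$ satisfies
\begin{equation}
 B\,\min_i\,\ord_\tau P_i(\gamma)\;\le\;(B-1)\,\ord_\tau P(\gamma)\;.
 \label{eq.arc}
\end{equation}
\item[(b)] In the analytic setting, there is a constant $C>0$ such that
\eqref{eq.loj.intro} holds in a neighborhood of $a$.
\end{itemize}
\end{theorem}

{\bf Remark.} The exponent cannot be improved, even among germs of
multiplicity~2. For $P=x_1^d+x_2^2+\cdots+x_n^2$ with $d\ge2$, the formula for
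weighted homogeneous isolated singularities \cite{Yano} gives
$b_{P,0}(s)=(s+1)\prod_{j=1}^{d-1}\bigl(s+\frac jd+\frac{n-1}2\bigr)$, so that
$B=d$. On the $x_1$-axis we have $|\nabla P|=d\,|P|^{1-1/d}$.

\subsection{Minimality of Cayley-type identities}

The all-minors identities of \cite{CSS} have the more general form
\begin{equation}
 Q\,P^{s+1}\;=\;b(s)\,G\,P^s\;,
 \label{eq.BSG}
\end{equation}
where $G\neq0$ is a polynomial in $x$, usually a complementary minor. Call
\eqref{eq.BSG} {\em minimal}\/ if $b$ divides every $b'$ for which
$Q'P^{s+1}=b'(s)GP^s$ holds with some polynomial-coefficient operator $Q'$.

\begin{corollary}[minimality criterion]\label{cor.criterion}
An identity \eqref{eq.BSG} with $b\ne0$ is minimal if there is a point $a$, with
coordinates in some extension of $K$, such that $G(a)\neq0$ and
$\mult_aP\ge\deg b$. In particular, if $P$ is homogeneous and \eqref{eq.BS}
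holds with $\deg b=\deg P$, then $b$ is a constant multiple of $b_P$.
\end{corollary}

\begin{theorem}[optimality of the Cayley-type identities]\label{thm.optimal}
Consider the identities numbered 2.1--2.17 in \cite{CSS}, including their
all-minors versions, for values of the parameters at which $P$ and the
right-hand side are nonzero. In the diagonal-parametrized identities, assume
that the diagonal entries are nonzero and that the minor has size $k\le n-1$.
Then all these identities are minimal.

In particular, let $P$ be the determinant of an $n\times n$ matrix with
prescribed nonzero diagonal entries, or with prescribed row sums whose total is
nonzero. Then
\begin{equation}
 b_P(s)\;=\;
 \begin{cases}
 (s+1)(s+2)\cdots(s+n-1)&\hbox{for a general matrix,}\\[1mm]
 (s+1)(s+\frac32)\cdots(s+\frac n2)&\hbox{for a symmetric matrix.}
 \end{cases}
 \label{eq.param}
\end{equation}
\end{theorem}

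The excluded case $k=n$ is shown in \cite{CSS} not to be minimal.

\subsection{Roots and monodromy}

In this subsection we work in the analytic setting, with $P(a)=0$. By
Kashiwara's theorem \cite{Kashiwara76},
$b_{P,a}(s)=\prod_{i=1}^B(s+\alpha_i)$ with rational numbers
$0<\alpha_1\le\cdots\le\alpha_B$. For $\lambda\ge0$ put
\begin{equation}
 \cN(\lambda)\;=\;\#\{(i,l):\ 1\le i\le B,\ l\in\Z_{\ge0},\
 \alpha_i+l\le\lambda\}\;.
\end{equation}
This is the number of poles of $\prod_i\Gamma(s+\alpha_i)$ in $[-\lambda,0)$,
counted with multiplicity.

Let $U$ be a neighborhood of $a$, and let $\pi\colon Y\to U$ be a projective
morphism from a connected complex manifold that is an isomorphism over
$\{P\neq0\}$. By a {\em divisor over $a$}\/ we mean an irreducible component $E$
of $\{P\circ\pi=0\}$ with $a\in\pi(E)$. Writing $\Delta$ for the Jacobian
determinant of $\pi$ in local coordinates, we put
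\begin{equation}
 N_E=\ord_E(P\circ\pi),\qquad A_E=1+\ord_E\Delta,\qquad
 \nu_E=N_E-\min_i\,\ord_E(P_i\circ\pi)\;.
\end{equation}
The chain rule shows that $\nu_E\ge1$. The exceptional divisor of the blow-up of
$a$ has $(N_E,A_E,\nu_E)=(\mult_aP,\,n,\,1)$.

\begin{theorem}[root-counting inequality]\label{thm.roots}
For every divisor $E$ over $a$ and every $\lambda\ge0$,
\begin{equation}
 \nu_E\,\cN(\lambda)\;\ge\;\lfloor N_E\lambda\rfloor+1-A_E\;.
 \label{eq.rootsE}
\end{equation}
In particular, with $m=\mult_aP$,
\begin{equation}
 \cN(\lambda)\;\ge\;\lfloor m\lambda\rfloor+1-n\;,
 \label{eq.rootsm}
\end{equation}
and $\alpha_j\le(n+j-1)/m$ for $1\le j\le m-n+1$.
\end{theorem}

Thus $\prod_i\Gamma(s+\alpha_i)$ has at least as many poles in every interval
$[-\lambda,0)$ as $\Gamma(ms+n)$. Taking $\lambda=n/m$ gives the classical bound
$\alpha_1\le n/m$, while letting $\lambda\to\infty$ gives
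Theorem~\ref{thm.mult}. Equality holds in \eqref{eq.rootsm} for all $\lambda$
when $n=1$. It also holds for $n/m\le\lambda<1$ when $P$ is homogeneous with an
isolated singularity, by the formula of \cite{Yano}.

Finally, $B$ can be replaced by a topological invariant. Let $M$ be the degree
of the minimal polynomial of the monodromy acting on the perverse sheaf of nearby
cycles of $P$, in a small neighborhood of $a$.

\begin{theorem}[monodromy bound]\label{thm.mono}
We have $\mult_aP\le M\le B$, and $|\nabla P|\ge C|P|^{1-1/M}$ near $a$ for some
$C>0$.
\end{theorem}

\subsection{Historical remarks}

For relative invariants of reductive prehomogeneous vector spaces, minimality is
part of the general theory \cite{Igusa,Kimura}. As explained in
\cite[Section~9]{CSS}, this covers the basic forms of the square and rectangular
identities; see also \cite{Sugiyama}. The formulae \eqref{eq.param} were
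conjectured in that section, and a note added there reports that Budur had
privately communicated a proof. We claim no priority for these cases. What is
new is that they all follow from one inequality valid for every $P$.

One case of Theorem~\ref{thm.mult} can be extracted from classical results. The
Lefschetz numbers of $T,T^2,\ldots,T^{m-1}$ vanish, where $T$ is the monodromy on
the cohomology of the Milnor fiber \cite{ACampo}. If $T$ satisfies a polynomial
of degree less than $m$, the identity is a linear combination of these powers,
and so the Milnor fiber has Euler characteristic zero. This gives the bound when
the Euler characteristic is nonzero. It says nothing about the determinant,
whose Milnor fiber is $SL(n,\C)$.

The existence of some exponent less than 1 in \eqref{eq.loj.intro} is due to
\L ojasiewicz \cite{Loj}. For isolated singularities, Teissier \cite{Teissier}
computed the best exponent in terms of polar invariants. The bound
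$\alpha_1\le A_E/N_E$ contained in \eqref{eq.rootsE} is known from the relation
between $\alpha_1$ and the log canonical threshold \cite[Section~10]{Kollar}.

Our methods also have antecedents. Reduction of \eqref{eq.BS} modulo $p$ was
used by Musta\c{t}\u{a}, Takagi and Watanabe \cite{MTW} to detect roots of $b_P$.
Lemma~\ref{lem.pcurv} is the standard $p$-curvature computation \cite{Katz}, and
viewing a $\cD$-module as a finite module over the $p$-th powers is the idea
behind $p$-supports \cite{Bitoun}. Proposition~\ref{prop.order} is close in
spirit to the estimates for orders of vanishing of Hodge ideals by
Musta\c{t}\u{a} and Popa \cite[Section~19]{MP}, and of higher multiplier ideals
by Schnell and Yang \cite{SY}; see also \cite{DY}. Its essential input is
Saito's theorem on direct images \cite{Saito}, in the form given by Budur and
Saito \cite{BS}.

\subsection{Some algebraic preliminaries}\label{sec.prelim}

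The rule $\partial_i(fP^s)=(D_if)P^s$ defines commuting operators
\begin{equation}
 D_i\;=\;\partial_i+s\,P_i/P\;.
\end{equation}
After clearing denominators, a local equation \eqref{eq.BS} in the algebraic
setting takes the form
\begin{equation}
 Q(s,x,D)\,P\;=\;b(s)\,h(x)\;,
 \label{eq.BSD}
\end{equation}
where $Q$ has polynomial coefficients and $h$ is a polynomial with $h(a)\ne0$.
This is an identity of rational functions, and it makes sense in every
characteristic.

Conjugation by $P^l$ replaces $s$ by $s+l$ in $D_i$. Hence \eqref{eq.BSD} implies
$Q(s+l,x,D)P^{l+1}=b(s+l)hP^l$ for all integers $l\ge0$. Let $\cD$ be the ring of
operators generated by the constants, the $x_i$, the $D_i$, $1/h$ and $s$.
Composing the equations for $l=0,\ldots,L-1$, we obtain
\begin{equation}
 b(s)\,b(s+1)\cdots b(s+L-1)\;\in\;\cD\cdot P^L\qquad(L\ge1)\;.
 \label{eq.iterate}
\end{equation}
The same iteration applies in the analytic setting.

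\section{Elementary proof by reduction modulo $p$}\label{sec.modp}

In this section we prove Theorems~\ref{thm.mult} and \ref{thm.grad} in the
algebraic setting.

\subsection{Two lemmas in positive characteristic}

Let $k$ be a field of characteristic $p>0$, and let $P,h\in k[x]$ be nonzero. The
operators $D_i$ act on the ring $S=k[x,s,1/(hP)]$.

\begin{lemma}\label{lem.pcurv}
The operator $D_i^p$ on $S$ is multiplication by
$z_i=(s^p-s)\,(P_i/P)^p$.
\end{lemma}

\proof
The operator $\partial_i^p$ kills all monomials and commutes with multiplication
by $p$-th powers, so it vanishes on $S$. The Leibniz rule therefore gives
$$
 D_i^pf\;=\;\sum_{j=0}^p\binom pj(\partial_i^jf)\,D_i^{p-j}1\;=\;f\,D_i^p1\;.
$$
By induction on $r$ we have the Fa\`a di Bruno formula
\begin{equation}
 D_i^r1\;=\;\sum_{\Pi}s(s-1)\cdots(s-|\Pi|+1)
 \prod_{\sigma\in\Pi}\frac{\partial_i^{|\sigma|}P}{P}\;,
\end{equation}
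where $\Pi$ runs over the partitions of a set of $r$ elements into nonempty
blocks $\sigma$. Take $r=p$, and let $\Z/p\Z$ permute the elements cyclically.
The summand is constant on orbits, so only the fixed partitions contribute.
Since $p$ is prime, there are just two of them. The partition with one block
contributes $s\,\partial_i^pP/P=0$. The partition into singletons contributes
$s(s-1)\cdots(s-p+1)(P_i/P)^p=z_i$.
\qed

\begin{lemma}\label{lem.charp}
Suppose that \eqref{eq.BSD} holds over $k$, with $b$ monic of degree $B$. Let
$\gamma\in k[[\tau]]^n$, and let $N,\nu\ge1$ be integers such that
\begin{equation}
 \ord h(\gamma)=0,\qquad\ord P(\gamma)=N,\qquad
 \ord P_i(\gamma)\ge N-\nu\quad\hbox{for all }i\;.
 \label{eq.hyp}
\end{equation}
Then $B\nu\ge N$.
\end{lemma}

\proof
Every element of $\cD$ is a linear combination of the monomials $D^\beta$, with
coefficients in $k[x,1/h,s]$ written on the left. Put
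$Z=k[x,1/h,s][z_1,\ldots,z_n]\subseteq S$. By Lemma~\ref{lem.pcurv},
\begin{equation}
 \cD\cdot1\;\subseteq\;W\;:=\;
 \sum_{\beta\in\{0,\ldots,p-1\}^n}Z\cdot D^\beta1\;.
\end{equation}
Thus $W$ is a finitely generated $Z$-module.

Let $c(s)=b(s)b(s+1)\cdots b(s+p-1)$, and apply \eqref{eq.iterate} with $L=pr$.
The left-hand side is $c(s)^r$, and multiplication by $P^{pr}$ commutes with
$\cD$. Hence
\begin{equation}
 \bigl(c(s)/P^p\bigr)^r\;\in\;W\qquad\hbox{for all }r\ge1\;.
 \label{eq.powers}
\end{equation}

Now define a ring homomorphism $\varphi\colon S\to k((\tau))$ by
$x\mapsto\gamma$ and $s\mapsto\tau^{p\nu}$. By \eqref{eq.hyp} we have
$\ord\varphi(z_i)\ge p\nu-p\nu=0$, and so $\varphi(Z)\subseteq k[[\tau]]$. It
follows that the orders of the elements of $\varphi(W)$ are bounded below. In
view of \eqref{eq.powers}, this forces $\ord\varphi(c)\ge pN$.

On the other hand, the order of vanishing of $c(s)$ at $s=0$ is the number of
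roots of $b$ in $\mathbb{F}_p$, counted with multiplicity. This number is at most
$B$, so $\ord\varphi(c)\le p\nu B$. Comparing the two bounds gives $B\nu\ge N$.
\qed

\subsection{Return to characteristic zero}

\proofof{Theorem~\ref{thm.grad}(a)}
Put $N=\ord P(\gamma)\ge1$ and $e=\min_i\ord P_i(\gamma)$. The series
$\frac{d}{d\tau}P(\gamma)=\sum_iP_i(\gamma)\gamma_i'$ has order $N-1$, so
$\nu:=N-e\ge1$. Choose an equation \eqref{eq.BSD} with $b=b_{P,a}$. Then
\eqref{eq.hyp} holds over $K$, and it still holds after $\gamma$ is truncated
modulo $\tau^{N+1}$. We may therefore assume that $\gamma$ is polynomial.

Let $R$ be the subring of $K$ generated by the coefficients of $P$, $Q$, $b$, $h$
and $\gamma$, together with the inverses of $h(a)$ and of the coefficient of
$\tau^N$ in $P(\gamma)$. This is a finitely generated $\Z$-algebra, so its
quotient $k$ by any maximal ideal is a finite field. The identity \eqref{eq.BSD}
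holds in $R[x,s,1/P]$, and hence it holds over $k$. The reduction of $b$ is monic
of degree $B$, and \eqref{eq.hyp} is preserved by our choice of $R$.
Lemma~\ref{lem.charp} gives $B(N-e)\ge N$, which is \eqref{eq.arc}.
\qed

\proofof{Theorem~\ref{thm.mult} in the algebraic setting}
We may assume that $m=\mult_aP\ge1$. Since $K$ is infinite, there is a vector
$v\in K^n$ at which the degree-$m$ term of the Taylor expansion of $P$ is
nonzero. The line $\gamma(\tau)=a+\tau v$ has $\ord P(\gamma)=m$ and
$\ord P_i(\gamma)\ge m-1$ for all $i$. So \eqref{eq.arc} gives
$B(m-1)\le(B-1)m$, that is, $B\ge m$. If $P$ is homogeneous, then
$\mult_0P=\deg P$ and $b_{P,0}$ divides $b_P$.
\qed

\section{Proofs by the $V$-filtration}\label{sec.hodge}

We now work in the analytic setting, on a neighborhood $U$ of $a$ that is shrunk
as needed. We first recall three known facts, and then show that a polynomial
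$c(s)$ must have large degree if $c(s)P^s$ lies deep in the $V$-filtration.

\subsection{Facts about the $V$-filtration}

Let $\cB_P$ be the direct image of $\cO_U$ under the graph embedding of $P$. We
identify it with
\begin{equation}
 \cB_P\;=\;\bigoplus_{j\ge0}\cO_U\cdot s(s-1)\cdots(s-j+1)P^{s-j}
 \;\subseteq\;\cO_U[s,1/P]\,P^s\;.
\end{equation}
The extra coordinate $t$ acts by $s\mapsto s+1$, and $s=-\partial_tt$. We index
the Hodge filtration so that $F_k\cB_P$ consists of the sections $u$ for which
$u/P^s$ has degree at most $k$ in $s$.

Let $(V^\alpha\cB_P)_{\alpha\in\Q}$ be the Kashiwara--Malgrange filtration. Write
$V^{>\lambda}=\bigcup_{\alpha>\lambda}V^\alpha$,
$\Gr^\alpha=V^\alpha/V^{>\alpha}$ and $F_kV^\alpha=F_k\cap V^\alpha$. We shall
use the following results.

\medskip\noindent
{\bf (V1)} \cite[2.1]{BS} The filtration is decreasing and discrete, and consists
of coherent $\cD_U$-modules stable under $s$. We have $P^s\in V^{>0}$, and
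$tV^\alpha=V^{\alpha+1}$ for $\alpha>0$. Near $a$, the operator $s+\alpha$ is
nilpotent on $\Gr^\alpha$.

\medskip\noindent
{\bf (V2)} \cite[2.2]{BS} If $g=z^N$, where $z$ is one of the local coordinates
on a manifold $Y$, then
$V^{>\lambda}\cB_g=\cD_Y\cdot z^{\lfloor N\lambda\rfloor}g^s$ for $\lambda\ge0$.

\medskip\noindent
{\bf (V3)} \cite[3.1--3.3]{BS}, based on \cite[3.3.17]{Saito}. Let
$\pi\colon Y\to U$ be projective and an isomorphism over $\{P\neq0\}$, and put
$g=P\circ\pi$. The direct image of $\cB_g$ is computed by the relative de Rham
complex $\cC^\bullet$ on $Y$, whose terms are
$\cC^{-q}=\Omega_Y^{n-q}\otimes\cB_g[\partial_1,\ldots,\partial_n]$ for
$0\le q\le n$. It carries filtrations $F$ and $V$, given in degree 0 by
\begin{equation}
 F_kV^\alpha\cC^0\;=\;\bigoplus_{|\beta|\le k}
 \Omega^n_Y\otimes F_{k-|\beta|}V^\alpha\cB_g\otimes\partial^\beta\;.
\end{equation}
For $\alpha>0$ and all $k$, the trace map induces an isomorphism
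\begin{equation}
 R^0\pi_*\bigl(F_kV^\alpha\cC^\bullet\bigr)\;\cong\;F_kV^\alpha\cB_P\;.
 \label{eq.direct}
\end{equation}
Over $\{P\ne0\}$ the trace is the usual identification. In local coordinates $y$
on $Y$ it is induced by the map
$dy\otimes w\otimes\partial^\beta\mapsto\partial_x^\beta(w/\Delta)$ on $\cC^0$,
which kills $d\cC^{-1}$.

\subsection{An estimate along a divisor}

\begin{proposition}\label{prop.order}
Let $\lambda\ge0$, and let $c(s)\in\C[s]$ be a nonzero polynomial such that
$c(s)P^s\in V^{>\lambda}\cB_P$ near $a$. Then every divisor $E$ over $a$
satisfies
\begin{equation}
 \nu_E\,\deg c\;\ge\;\lfloor N_E\lambda\rfloor+1-A_E\;.
\end{equation}
\end{proposition}

\proof
We may assume that $c$ is monic. Put $k=\deg c$, $N=N_E$ and
$\kappa=\lfloor N\lambda\rfloor$. Choose a general point $y\in E$ whose image
lies in the neighborhood where the hypothesis holds. Near $y$ there are
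coordinates in which $E=\{z=0\}$ and $g=z^N$. Choose a rational $\alpha>\lambda$
so close to $\lambda$ that $V^\alpha=V^{>\lambda}$ both near $\pi(y)$ and
near~$y$.

The section $c(s)P^s$ lies in $F_kV^\alpha\cB_P$, so by \eqref{eq.direct} it
comes from a degree-zero hypercohomology class of $F_kV^\alpha\cC^\bullet$. This
complex vanishes in positive degrees. Hence the class determines a section of
the sheaf $F_kV^\alpha\cC^0/d(F_kV^\alpha\cC^{-1})$, and near $y$ this section
lifts to $F_kV^\alpha\cC^0$. Applying the trace on the complement of $E$, we
obtain
\begin{equation}
 c(s)\,g^s\;=\;\sum_{|\beta|\le k}\partial_x^\beta(w_\beta/\Delta)\;,
 \qquad w_\beta\in F_{k-|\beta|}V^{>\lambda}\cB_g\;.
 \label{eq.decomp}
\end{equation}

Let $f_\beta$ be the coefficient of $s^{k-|\beta|}$ in $w_\beta/g^s$. By (V2),
each section of $V^{>\lambda}\cB_g$ is a finite $\cO_Y$-linear combination of the
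sections
$$
 \partial_z^l(z^\kappa g^s)\;=\;
 (Ns+\kappa)(Ns+\kappa-1)\cdots(Ns+\kappa-l+1)\,z^{\kappa-l}\,g^s\;.
$$
The $l$-th of these has degree exactly $l$ in $s$. So only the terms with
$l\le k-|\beta|$ occur in $w_\beta$, and therefore
$\ord_Ef_\beta\ge\kappa-(k-|\beta|)$.

Each derivative $\partial/\partial x_i$ raises the degree in $s$ by at most one,
and multiplies the leading coefficient by $P_i/P$. Comparing the coefficients of
$s^k$ in \eqref{eq.decomp} thus gives the identity of meromorphic functions
\begin{equation}
 1\;=\;\sum_{|\beta|\le k}\frac{f_\beta}{\Delta}\,
 \prod_{i=1}^n\Bigl(\frac{P_i\circ\pi}{P\circ\pi}\Bigr)^{\beta_i}\;.
\end{equation}
Since $\nu_E\ge1$, each summand has order along $E$ at least
$$
 \kappa-(k-|\beta|)-(A_E-1)-\nu_E|\beta|\;\ge\;\kappa+1-A_E-\nu_Ek\;.
$$
The sum has order 0, so the right-hand side is at most 0.
\qed

\subsection{Roots, monodromy and the gradient}

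\proofof{Theorem~\ref{thm.roots}}
Write $b=b_{P,a}$, and fix an integer $L>\lambda$. By \eqref{eq.iterate} and
(V1),
$$
 b(s)\cdots b(s+L-1)\,P^s\;\in\;\cD_U[s]\,P^{s+L}
 \;\subseteq\;V^{>L}\;\subseteq\;V^{>\lambda}\;.
$$
Factor the polynomial on the left as $c(s)c'(s)$, where $c$ is the product of the
factors $s+\alpha_i+l$ with $\alpha_i+l\le\lambda$. Then $\deg c=\cN(\lambda)$,
and all the roots of $c'$ are less than $-\lambda$. By (V1), the module
$V^{>0}/V^{>\lambda}$ is killed by a polynomial in $s$ whose roots lie in
$[-\lambda,0)$. So $c'(s)$ acts invertibly on it, and
$c(s)P^s\in V^{>\lambda}$. Proposition~\ref{prop.order} now gives
\eqref{eq.rootsE}.

The blow-up of $a$ gives \eqref{eq.rootsm}. For the last assertion take
$\lambda=(n+j-1)/m\le1$. Then $\cN(\lambda)\ge j$, and only pairs with $l=0$
contribute to $\cN(\lambda)$.
\qed

The following proof also establishes Theorem~\ref{thm.mult} in the analytic
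setting. Since $|P|\le1$ near $a$, it establishes Theorem~\ref{thm.grad}(b) as
well.

\proofof{Theorem~\ref{thm.mono}}
For $\alpha>0$, let $n_\alpha$ be the least integer such that
$(s+\alpha)^{n_\alpha}$ kills $\Gr^\alpha$ near $a$. By the theorem of Kashiwara
and Malgrange \cite{Kashiwara83,Malgrange}, the nearby cycles correspond under
the Riemann--Hilbert equivalence to $\bigoplus_{0<\alpha\le1}\Gr^\alpha$, and the
monodromy corresponds to $\exp(2\pi is)$ or its inverse, according to
convention. Hence $M=\sum_{0<\alpha\le1}n_\alpha$.

We first recall why $M\le B$. Let $0<\alpha\le1$. By coherence,
$V^\alpha\subseteq\cD_U[s]P^{s-r}$ near $a$ for some $r\ge0$. The polynomial
$\prod_{l=-r}^{0}b(s+l)$ maps this module into
$\cD_U[s]P^{s+1}\subseteq V^{>1}$, and so it kills $\Gr^\alpha$. Therefore
$n_\alpha$ is at most the number of indices $i$ with
$\alpha_i\equiv\alpha\pmod\Z$. Summing over $\alpha$ gives $M\le B$.

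Next, $t$ maps $\Gr^\alpha$ onto $\Gr^{\alpha+1}$ for $\alpha>0$, and
$t(s+\alpha)=(s+\alpha+1)t$. So $n_{\alpha+1}\le n_\alpha$. For each integer
$L\ge1$, the polynomial $c(s)=\prod_{0<\alpha\le L}(s+\alpha)^{n_\alpha}$ thus
has degree at most $LM$, and it satisfies $c(s)P^s\in V^{>L}$.
Proposition~\ref{prop.order} gives $\nu_ELM\ge N_EL+1-A_E$. Letting
$L\to\infty$, we obtain
\begin{equation}
 M\,\nu_E\;\ge\;N_E\qquad\hbox{for every divisor $E$ over $a$}\;.
 \label{eq.MnuN}
\end{equation}
The blow-up of $a$ gives $M\ge\mult_aP$.

For the gradient inequality, let $J=(P_1,\ldots,P_n)$, and shrink $U$ so that $P$
vanishes on the zero set of $J$. By resolution of singularities we can choose
$\pi$ so that, near each point of $\pi^{-1}(a)$, the ideals generated by
$P\circ\pi$ and by the $P_i\circ\pi$ are generated by monomials
$\prod_jz_j^{N_j}$ and $\prod_jz_j^{e_j}$ in local coordinates. If $N_j=0$, then
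$e_j=0$. If $N_j>0$, then \eqref{eq.MnuN} gives $Me_j\le(M-1)N_j$. Hence
$|P|^{M-1}\le C'|\nabla P|^M$ on the image of a neighborhood of that point. Since
$\pi$ is proper and surjective, finitely many such images cover a neighborhood
of $a$.
\qed

\section{Proofs of minimality}\label{sec.minimal}

\proofof{Corollary~\ref{cor.criterion}}
Extend $K$ so that it contains the coordinates of $a$. Then $G$ is a unit of
$\cO_a$, so both $b$ and $b'$ are multiples of $b_{P,a}$. Theorem~\ref{thm.mult}
gives $\deg b_{P,a}\ge\mult_aP\ge\deg b$. Hence $b$ is a constant multiple of
$b_{P,a}$, and it divides $b'$. For the last assertion take $G=1$ and $a=0$.
\qed

\proofof{Theorem~\ref{thm.optimal}}
We may take $K$ algebraically closed. In each case we exhibit a point $a$ as in
Corollary~\ref{cor.criterion}. We repeatedly use the following fact: an
$r\times r$ determinant vanishes to order at least $k$ at a point where the
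matrix has rank at most $r-k$. Indeed, after constant row operations, $k$ of its
rows vanish at that point. Identity numbers, and the dimensions $m$ and $n$,
refer to \cite{CSS}.

\medskip\noindent
{\em Square matrices (2.1--2.5).} In the ordinary and symmetric cases we have
$P=\det X$, $G=\pm\det X_{I^cJ^c}$ and $\deg b=|I|=k$. Take $X=AA^{\rm T}$, with
$A$ a general $n\times(n-k)$ matrix. Then $\mult P\ge k$, and $G$ is, up to sign,
a product of two nonzero maximal minors of $A$. The hermitian case is the
ordinary case in other linear coordinates.

In the antisymmetric case $|I|=2k$. Take $X_{I^cI^c}$ nonsingular and all other
entries zero. Then $G\neq0$, $\mult\det X\ge2k$ and $\mult\pf X\ge k$. The
degrees of $b$ are $2k$ and $k$, respectively.

\medskip\noindent
{\em Products of rectangular matrices (2.6 and 2.9).} Here
$P=\det(X^{(1)}\cdots X^{(\ell)})$ and $\deg b=k\ell$. Since $P\neq0$, all the
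dimensions $n_\alpha$ are at least $n_1$. By the Cauchy--Binet formula, $P$ is a
sum of products of $\ell$ minors of size $n_1$, one from each factor. Take
$X^{(\alpha)}=A_\alpha C_\alpha$ with general matrices of inner dimension
$n_1-k$. Then $\mult P\ge k\ell$. Moreover $G$ is, up to sign, the product of a
maximal minor of $A_1$, the determinants $\det(C_\alpha A_{\alpha+1})$ for
$\alpha<\ell$, and a maximal minor of $C_\ell$. So $G\ne0$.

\medskip\noindent
{\em One rectangular matrix (2.7 and 2.8).} In both cases $\deg b=2k$. The
polynomial $\det(XX^{\rm T})$ is the sum of the squares of the maximal minors of
$X$. It therefore has multiplicity at least $2k$ at a general product $X=AC$ of
inner dimension $m-k$. The polynomial $\pf(XJX^{\rm T})$ is a linear combination
of maximal minors of $X$, by the minor summation formula
\cite[Appendix~A]{CSS}. It therefore has multiplicity at least $2k$ at a general
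product $X=AC$ of inner dimension $2m-2k$. At these points $G$ is, up to sign, a
product of maximal minors of $A$ with $\det(CC^{\rm T})$ or $\pf(CJC^{\rm T})$,
and so it is nonzero.

\medskip\noindent
{\em Diagonal-parametrized identities (2.10 and 2.11).} Here $\deg b=k\le n-1$.
The matrix $AA^{\rm T}$ used for square matrices has nonzero diagonal entries.
Multiplying it on both sides by a suitable invertible diagonal matrix gives it
the prescribed diagonal. This changes neither the rank nor the nonvanishing of
$G$. For $I=J$ and $k=n-1$ the polynomial $G$ is a nonzero constant, which gives
\eqref{eq.param}.

\medskip\noindent
{\em Laplacian-parametrized identities (2.12--2.15).} In 2.12 and 2.14 the matrix
has row sums $t_1,\ldots,t_n$, the polynomial $G=\sum_lt_l$ is a nonzero
constant, and $\deg b=n-1$. The matrix with entries $t_it_j/\sum_lt_l$ is
symmetric, has these row sums and has rank 1. So $\mult P\ge n-1$ there, and we
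again obtain \eqref{eq.param}. The spanning-tree polynomials in 2.13 and 2.15 are
homogeneous of degree $n-1=\deg b$.

\medskip\noindent
{\em Product- and border-parametrized identities (2.16 and 2.17).} In 2.16 we
have $P=\det(XA)$ and $\deg b=k$, and $G$ depends only on the rows of $X$ outside
$I$. Choose those rows so that $G\neq0$, and set the other $k$ rows to zero. In
2.17 the polynomial $P$ is homogeneous of degree $m=\deg b$, and $G$ is constant.
\qed

\section{The case of equality, and two questions}\label{sec.equality}

Let $P$ be homogeneous of degree $d$, and suppose that \eqref{eq.BS} holds with a
constant-coefficient operator $Q(\partial)$, as in \eqref{eq.cayley}. Only the
part of $Q$ of order exactly $d$ contributes to $b$, so $\deg b\le d$. By
Theorem~\ref{thm.mult}, $b$ is then a constant multiple of $b_P$ and
$\deg b_P=d$. One might hope that, conversely, equality in \eqref{eq.conj} always
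comes from such an identity. This is false:

\begin{proposition}\label{prop.example}
The quintic $P=y_0u^4+y_1u^3v+y_3uv^3+y_4v^4$ has
\begin{equation}
 b_P(s)\;=\;(s+\tfrac12)(s+\tfrac34)(s+1)^2(s+\tfrac54)\;,
\end{equation}
but it satisfies no equation $Q(s,\partial)P^{s+1}=b(s)P^s$ with $b\neq0$ and $Q$
independent of the variables.
\end{proposition}

\proof
For $0\le j\le4$ put $g_j=u^{4-j}v^j$ and $R_j=\partial_u^{4-j}\partial_v^j$.
Write $\theta_u=u\partial_u$, $\theta_v=v\partial_v$ and
$(z)_r=z(z+1)\cdots(z+r-1)$. As operators,
$R_jg_j=(\theta_u+1)_{4-j}(\theta_v+1)_j$. The Chu--Vandermonde identity gives
\begin{equation}
 \sum_{j=0}^4\binom4jR_j\,g_jP^s\;=\;(\theta_u+\theta_v+2)_4\,P^s
 \;=\;(4s+2)_4\,P^s\;.
 \label{eq.vandermonde}
\end{equation}
For $j\neq2$ we have $\partial_{y_j}P^{s+1}=(s+1)g_jP^s$. Since $g_ig_j$ depends
only on $i+j$, we also have
$$
 \bigl(y_0\partial_{y_1}^2+y_1\partial_{y_0}\partial_{y_3}
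 +y_3\partial_{y_1}\partial_{y_4}+y_4\partial_{y_3}^2\bigr)P^{s+1}
 \;=\;s(s+1)\,g_2P^s\;.
$$
Hence $b_P$ divides $s(s+1)(4s+2)_4$. The factor $s$ can be dropped, because the
roots of $b_P$ are negative \cite{Kashiwara76}. What remains has degree 5, and
Theorem~\ref{thm.mult} gives the formula for $b_P$.

Now suppose that $Q(s,\partial)P^{s+1}=b(s)P^s$ with $b\ne0$. Give $u$, $v$ and
$y_j$ the weights $(1,0,0)$, $(0,1,0)$ and $(j-4,-j,1)$. Then $P$ has weight
$(0,0,1)$. Retaining only the terms of $Q$ of the opposite weight, we may assume
that $Q=\sum_{j\ne2}q_j(s)R_j\partial_{y_j}$.

Set $s=l$, where $l\ge2$ is an integer with $b(l)\neq0$. The polynomial $P^l$
contains monomials of degree $i$ in $v$ for each $i=0,\ldots,8$. Comparing their
coefficients gives
\begin{equation}
 (l+1)\sum_{j\neq2}q_j(l)\,\phi_j(i)\;=\;b(l)\;,\qquad
 \phi_j(i)=(4l-i+1)_{4-j}\,(i+1)_j\;.
 \label{eq.phi}
\end{equation}
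The $\phi_j$ have degree 4, so this is an identity of polynomials in $i$. The
polynomials $\phi_0,\ldots,\phi_4$ are linearly independent, because
$\phi_j(-r-1)$ vanishes for $j>r\ge0$ and is nonzero for $j=r$. As in
\eqref{eq.vandermonde}, $\sum_j\binom4j\phi_j$ is the nonzero constant
$(4l+2)_4$. So every expansion of a nonzero constant in the $\phi_j$ involves
$\phi_2$. This contradicts \eqref{eq.phi}.
\qed

In this example every admissible $Q$ has order at least 6, although
$\deg b_P=5$. Indeed, only the part of $Q$ that lowers degree by 5 contributes to
$b$, and in order at most 5 that part is independent of the variables.

The Hessian determinant of this quintic vanishes identically, since its partial
derivatives satisfy $g_0g_4=g_1g_3$. We have not been able to decide whether such
degeneracy is necessary.

\begin{question}
Let $P$ be homogeneous with nonzero Hessian determinant, and suppose that
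$\deg b_P=\deg P$. Does $P$ satisfy \eqref{eq.BS} with a constant-coefficient
operator $Q(\partial)$?
\end{question}

Theorem~\ref{thm.mult} shows that the roots $\alpha_1,\ldots,\alpha_m$ exist, but
Theorem~\ref{thm.roots} bounds them individually only for $j\le m-n+1$. We do not
know whether that restriction is needed.

\begin{question}
Is $\alpha_j\le(n+j-1)/m$ for all $1\le j\le m$, where $m=\mult_aP$?
\end{question}

\end{document}
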